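# A short proof of the soundness of adaptive GR(1) strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishna, Mallik and Suman introduced a randomized adaptive strategy for GR(1) games. Their main theorem says that, against a non-adversarial environment, it is almost surely terminally gracefully robust. We give a short proof by fixing the random seed. A one-line estimate shows that almost every seed yields a graceful deterministic strategy. The hypothesis on the environment applies to that strategy directly, so convergence needs no further probability.

## 1. What is known and what is new

The theorem is "Soundness of adaptive strategies" in [1, §5.3]. To my knowledge, the only previous proof is the one in [1, Appendix C]. That proof confronts a circular dependency: monitors determine the sampling probabilities, these determine the play, and the play drives the monitors. Besides results on the strategy library and the monitors, it uses:

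1. a two-case estimate for the probability that some library strategy is sampled $N$ times in a row while the probabilities drift;
2. Lévy's conditional Borel–Cantelli lemma, to obtain gracefulness;
3. a binomial tail bound and another Borel–Cantelli argument, to obtain $(\ln t)^2$ visits to each recurring assumption by time $t$;
4. an asymptotic expansion that turns this count into convergence of the monitors.

**The new argument.** The library strategy for the *full* set of assumptions has probability at least $c/\ln(t+3)$ after *every* history. Hence almost every seed forces arbitrarily long runs of this strategy, whatever the monitors say. With such a seed fixed, the adaptive strategy is deterministic and graceful, so the hypothesis on the environment itself bounds the gaps between visits. Steps 1 and 2 reduce to one inequality and Borel–Cantelli for independent events. Steps 3 and 4 disappear.

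The algorithm is unchanged, and no lemma of [1] is used. We also obtain two conclusions that are not in [1].

* A single null set of seeds serves for all non-adversarial environments, so winning and convergence hold even if the environment knows the seed.
* When assumptions fail, the actual play attains the optimal number of guarantees. In [1] this is shown only for the limiting strategy.

The definitions in [1] admit several readings, and under some of them the theorem is false. Section 2 fixes the reading, and Section 4 gives counterexamples for the alternatives.

**Credit.** Representing a randomized strategy by a seed is standard; see [3]. Long runs of one strategy are used in [1], and random scheduling of finite-memory strategies is studied in [4]. The rank argument in Lemma 1 and the deterministic monitor limit follow ideas of [1] and are proved again here.

## 2. Setting and statement

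### Games

Eve and Adam move a token on a finite graph without dead ends, the owner of the current vertex choosing the next one. A *history* is a finite path and a *play* is an infinite path. A *$\sigma$-continuation* of a history $h$ is an extension in which Eve's moves after $h$ follow the strategy $\sigma$. Strategies are deterministic unless called randomized.

We are given a family $\mathbf A$ of $m\ge1$ vertex sets, the assumptions, and a family $\mathbf G$ of vertex sets, the guarantees. A play *meets* a set if it visits it infinitely often, and meets a family if it meets every member. For $B\subseteq\mathbf A$ and $H\subseteq\mathbf G$, the condition $\mathrm{GR}(B,H)$ says that if the play meets $B$, then it meets $H$.

A strategy $\sigma$ is *graceful* from $v$ if every history from $v$ that follows $\sigma$ has a $\sigma$-continuation meeting $\mathbf A$. In the terms of [1, §3.1], this means graceful for some sub-specification, possibly one without guarantees. This is the sense in which the library strategies of [1] are graceful.

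Let $W$ be the set of vertices from which some graceful strategy enforces $\mathrm{GR}(\mathbf A,\mathbf G)$. Such a strategy keeps the play in $W$, since it is still graceful and winning after each of its histories.

Assumption 1 of [1] gives a set $I\subseteq\mathbf A$ and a class of *non-adversarial* strategies of Adam with the following property.

> **(NA)** If $\sigma$ is graceful from $v$ and $\tau$ is non-adversarial, then their play from $v$ meets exactly the assumptions in $I$, each with bounded gaps between visits.

We allow the bound to depend on the play.

### The library (Algorithm 1 of [1])

List all pairs $(B_j,H_j)$ with $B_j\subseteq\mathbf A$ and $H_j\subseteq\mathbf G$, in order of non-increasing $|H_j|$. In game $j$, Eve must be graceful, stay in $W$, and enforce $\mathrm{GR}(B_j,H_j)$. An obliging-game solver [2] returns the winning region $Z_j\subseteq W$ and a finite-memory winning strategy $\pi_j$. If $H_j=\emptyset$, then $Z_j=W$.

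As in [1], which calls this prefix independence, we take $\pi_j$ to win after any history ending in $Z_j$. This is a harmless normalization: reset the memory whenever the current pair of vertex and memory state cannot occur in the strategy's own plays from $Z_j$.

For $v\in W$, let $j_B(v)$ be the least $j$ with $B_j\subseteq B$ and $v\in Z_j$. The library strategy for $B$ is
$$\sigma_B(h)=\pi_{j_B(v)}(h),\qquad v\text{ the last vertex of }h.$$
Its benchmark is
$$\operatorname{val}_B(v)=\max\{|H_j| : B_j=B,\ v\in Z_j\}.$$
This is the size of a largest set of guarantees that Eve can enforce from $v$ under the assumptions $B$, while being graceful and staying in $W$. In particular, $\operatorname{val}_{\mathbf A}(v)=|\mathbf G|$.

### The adaptive strategy (Algorithms 2 and 3 of [1])

Fix $\alpha_0,\lambda\in(0,1)$. The monitor of a vertex set $X$ starts with $(w,\alpha)=(1,\alpha_0)$. It updates this pair to $(1,\lambda\alpha)$ on a vertex in $X$, and to $((1-\alpha)w,\alpha)$ on any other vertex. Let $w_A$ be the score of the assumption $A$, and $w_\cup$ the score of the union of all assumptions.

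At time $t$, put $\gamma_t=1/\ln(3+t)<1$ and
$$\tilde w_B=\min_{A\in B}w_A-\max\big(\{\gamma_t\}\cup\{w_A:A\notin B\}\big)\quad(B\ne\emptyset),$$
$$\tilde w_\emptyset=\min(1-2w_\cup,\ 1-\gamma_t).$$
Eve follows $\sigma_B$ for one step with probability
$$p_B^t=\frac{f(\tilde w_B)}{\sum_{B'\subseteq \mathbf A}f(\tilde w_{B'})},\qquad f(z)=\frac{1+z}{1-z}.$$

We realize the sampling by a *seed* $u=(u_0,u_1,\dots)$ of independent uniform numbers in $[0,1)$. At time $t$, cut $[0,1)$ into half-open intervals of lengths $p_B^t$, with the interval for $B=\mathbf A$ first. Choose the $B$ whose interval contains $u_t$. Each seed defines a deterministic strategy $\sigma^u$, and the adaptive strategy is $\sigma^u$ with $u$ random.

### The theorem

A strategy $\sigma'$ *dominates* $\sigma$ from $v$ if both of the following hold.

* Against every strategy of Adam, $\sigma'$ meets no more assumptions and no fewer guarantees than $\sigma$.
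* Against some non-adversarial strategy, one of these inequalities is strict.

In [1], dominance is defined before Adam is restricted by Assumption 1, and it is not said which of the two quantifiers is then restricted. Each of the other three choices makes the theorem false (Section 4).

**Theorem.** *Under (NA), the adaptive strategy is almost surely terminally gracefully robust. Precisely, for almost every seed $u$, the following hold from every initial vertex in $W$.*

**(a) Gracefulness.** *$\sigma^u$ is graceful. A single strategy $\tau^*$ of Adam, independent of $u$, meets $\mathbf A$ against it after every history in $W$.*

**(b) Winning.** *Against every non-adversarial strategy, the play satisfies $\mathrm{GR}(\mathbf A,\mathbf G)$.*

**(c) Convergence to the optimum.** *On every such play, $p_I^t\to1$. The limit $\sigma_I$ is optimal from every $v\in W$: it is graceful, stays in $W$, and meets at least $\operatorname{val}_I(v)$ guarantees on each of its plays from $v$ that meets $I$.*

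**(d) Non-domination.** *No graceful strategy dominates $\sigma^u$.*

*Moreover:*

**(e) The optimum is attained.** *For each non-adversarial strategy and initial vertex in $W$, almost surely the play meets at least $\operatorname{val}_I(v)$ guarantees for every vertex $v$ that it visits infinitely often.*

Terminal graceful robustness [1, §3.3] has two clauses. The first, winning and gracefulness, is (a) and (b). Since $\tau^*$ does not depend on the seed, (a) includes the probabilistic form used in [1]: after any history of positive probability, Adam can meet $\mathbf A$ with conditional probability 1.

The second clause is non-domination in the *limit subgame*, which consists of the vertices reachable from those visited infinitely often. Part (d) is this clause, and (c) is the form in which [1] argues it. A limit subgame is closed under edges, so plays, values and dominance from its vertices are the same as in the whole game. Vertices outside $W$ play no role: the adaptive strategy never reaches them, and no graceful strategy wins from them.

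## 3. Proof

### Two facts about the library

**Lemma 1.** *Let $h$ be a history in $W$ ending at $v$, and let $B\subseteq\mathbf A$.*

1. *Every $\sigma_B$-continuation of $h$ stays in $W$.*
2. *Every one that meets $B$ meets at least $\operatorname{val}_B(v)$ guarantees.*
3. *At least one meets $\mathbf A$.*

*Proof.* A move from $Z_j$ made by Adam or by $\pi_j$ ends in $Z_j$, because $\pi_j$ still wins after it. So a $\sigma_B$-continuation stays in $W$, and $j_B$ never increases along it.

On an infinite continuation, $j_B$ is eventually a constant $j$, and from then on Eve follows $\pi_j$. If the play meets $B\supseteq B_j$, it meets $H_j$. By the order of the list, $|H_j|\ge|H_{j_B(v)}|\ge\operatorname{val}_B(v)$.

For the third claim, take a finite continuation whose final value $j$ of $j_B$ is as small as possible. From there on $\sigma_B$ coincides with $\pi_j$, which is graceful. ∎

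In particular, every play of $\sigma^u$ from $W$ stays in $W$.

The *state* of a history is its last vertex together with the memory states of all the $\pi_j$. There are finitely many states, say $M$. After two histories with the same state, $\sigma_B$ allows the same sequences of further moves.

**Lemma 2.** *Let $\rho=v_0v_1\cdots$ be a play in $W$ that meets each member of $B$ with bounded gaps. There is an $L$ such that the following holds for all large $t$. If Eve follows $\sigma_B$ at times $t,\dots,t+L-1$, then $\rho$ meets at least $\operatorname{val}_B(v_t)$ guarantees.*

*Proof.* Choose $K\ge1$ so that any $K$ consecutive vertices of $\rho$ include a vertex of each member of $B$. Put $L=KM$. Let $t$ be so large that every vertex from time $t$ on occurs infinitely often in $\rho$.

Two of the $M+1$ times $t,t+K,\dots,t+L$ have the same state, say $i<k$. Then
$$v_0\cdots v_i\,(v_{i+1}\cdots v_k)^\omega$$
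is a $\sigma_B$-continuation of $v_0\cdots v_t$. It meets $B$, since $k-i\ge K$. By Lemma 1 it meets at least $\operatorname{val}_B(v_t)$ guarantees. The play $\rho$ meets them too, because every vertex of the loop recurs in $\rho$. ∎

### The key estimate

After every history we have $-1\le\tilde w_B\le1-\gamma_t$, and so $0\le f(\tilde w_B)\le2/\gamma_t$. For the full set, $\tilde w_{\mathbf A}=\min_A w_A-\gamma_t\ge-\gamma_0>-1$. Since $f$ is increasing,
$$p_{\mathbf A}^t\ \ge\ c\,\gamma_t,\qquad\text{where } c=2^{-m-1}f(-\gamma_0)>0. \tag{1}$$

Call a time $t$ *forced* if $u_t<c\gamma_t$. This depends only on the seed. By (1), at a forced time $\sigma^u$ follows $\sigma_{\mathbf A}$, whatever the history.

Call a seed *good* if, for every $L\ge1$, infinitely many of the blocks $[kL,(k+1)L)$ consist of forced times. For fixed $L$ the blocks are independent, and block $k$ is entirely forced with probability at least
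$$\big(c/\ln(3+(k+1)L)\big)^L,$$
which exceeds $1/k$ for large $k$. By the second Borel–Cantelli lemma, independent events whose probabilities have infinite sum almost surely occur infinitely often. Hence **almost every seed is good**.

Fix a good seed $u$. The proofs of (a)–(d) use no more probability.

### Proof of (a)

By Lemma 1, every history in $W$ has a finite $\sigma_{\mathbf A}$-continuation that visits every assumption anew. As there are finitely many states, one number $N$ of steps suffices for all histories.

At each time $kN$, let $\tau^*$ choose such an $N$-step continuation and follow it for as long as Eve does. In an entirely forced block $[kN,(k+1)N)$, Eve follows it to the end. There are infinitely many such blocks, so the play meets $\mathbf A$, no matter when Adam starts using $\tau^*$. ∎

Thus $\sigma^u$ is a graceful deterministic strategy, and **(NA) applies to it**. Its play $\rho$ against any non-adversarial strategy meets exactly the assumptions in $I$, with bounded gaps.

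### Proof of (b)

If $I\ne\mathbf A$, an assumption fails and $\rho$ satisfies the specification. If $I=\mathbf A$, apply Lemma 2 with $B=\mathbf A$ to a late forced block of length $L$. It shows that $\rho$ meets all $|\mathbf G|$ guarantees. ∎

### Proof of (c)

If a monitored set is visited finitely often, its score eventually decays geometrically to $0$. If it is met with gaps at most $K$, its score after the $k$-th visit stays at least $(1-\lambda^k\alpha_0)^K$, which tends to $1$.

So on $\rho$, the score $w_A$ tends to $1$ for $A\in I$ and to $0$ otherwise. Likewise $w_\cup$ tends to $1$ if $I\neq\emptyset$ and to $0$ otherwise. It follows that $\tilde w_I\to1$, and so $f(\tilde w_I)\to\infty$.

A nonempty $B\ne I$ either contains an assumption outside $I$ or omits one in $I$. In both cases $\lim\tilde w_B\le0$. If $B=\emptyset\ne I$, then $\tilde w_B\to-1$. Hence $f(\tilde w_B)$ is bounded for every $B\neq I$, and $p_I^t\to1$. The optimality of $\sigma_I$ is Lemma 1. ∎

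### Proof of (d)

Suppose a graceful $\sigma'$ dominates $\sigma^u$, strictly against the non-adversarial strategy $\tau$. Both plays against $\tau$ meet exactly the assumptions in $I$, so $\sigma'$ meets more guarantees. By (b), this forces $I\ne\mathbf A$.

The two plays first differ at a move of Eve. Let Adam play $\tau$, except that after the move of $\sigma'$ at this point he cooperates with $\sigma'$ to meet $\mathbf A$. The play of $\sigma^u$ is unchanged, while $\sigma'$ now meets more assumptions. This contradicts domination. ∎

This proves the theorem of [1]. The additional claim (e) needs one more argument, because $\sigma_{\mathbf A}$ keeps being sampled even when $I\neq\mathbf A$.

### Proof of (e)

Fix Adam's strategy and the initial vertex. Then $v_0\cdots v_t$ depends only on $u_0,\dots,u_{t-1}$. For a vertex $v$ and $L\ge1$, call $t$ a *$(v,L)$-hit* if $v_t=v$ and $u_t,\dots,u_{t+L-1}\in[\frac13,\frac23]$.

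Starting at any fixed time, test successive visits to $v$, waiting at least $L$ steps between tests. Given the past, each test is a hit with probability $3^{-L}$. So the probability that the first $r$ tests take place and all fail is at most $(1-3^{-L})^r$, which tends to $0$. There are countably many choices of $v$, $L$ and starting time. Hence, almost surely, every recurring vertex $v$ has infinitely many $(v,L)$-hits for every $L$.

By (c), almost surely $p_I^t>\frac23$ for all large $t$. The interval for $I$ then contains $[\frac13,\frac23]$. So Eve follows $\sigma_I$ for $L$ steps from every late $(v,L)$-hit, and Lemma 2 with $B=I$ gives the claim. ∎

## 4. Why the definitions must be read this way

This section is not needed for the proof. In each example, Eve moves from $s$ to $x$ or $y$, Adam owns $x$ and $y$, and the vertices $a$ and $b$ lead back to $s$. There is one assumption $A$. The graph is strongly connected and all its vertices lie in $W$.

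**Strict improvement must be against a non-adversarial strategy.** Take the edges $x\to a$, $x\to b$, $y\to a$, with $A=\{a\}$ and one guarantee $G=\{a,b\}$. Adam's strategy "always $a$" satisfies (NA). The solver may return "always $y$" for every game, and this is then the adaptive strategy.

The graceful strategy "always $x$" always meets $G$, and it meets fewer assumptions when Adam always chooses $b$. It would therefore dominate if arbitrary strategies could witness strictness, whichever range the first quantifier has.

**The first quantifier cannot also be restricted.** Add the edges $x\to s$ and $y\to s$. The whole library may still be "always $y$". Let the only non-adversarial strategy be $x\to b$, $y\to s$, so that $I=\emptyset$. Against it, "always $x$" meets $G$ and "always $y$" does not.

**(NA) cannot be limited to strategies that win the full specification.** Take instead the edges $x\to a$, $x\to s$, $y\to b$, $y\to s$, with $A=\{a,b\}$, $G_1=\{a\}$ and $G_2=\{a,y\}$. Let $\tau$ play $x\to s$, $y\to b$. Against $\tau$, the guarantee $G_1$ is never met. So every strategy that enforces the full specification misses $A$, and $\tau$ satisfies the limited hypothesis with $I=\emptyset$.

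Here $\operatorname{val}_\emptyset=1$ everywhere, by "always $y$". On the event that the adaptive play misses $A$, the arguments for (c) and (e) show that it almost surely meets a guarantee. Then $y$ recurs, and hence so does $b\in A$, a contradiction. So the adaptive play almost surely meets $A$, misses $G_1$, and loses. This also shows that (b) does not extend to arbitrary strategies of Adam.

## References

[1] S. Krishna, K. Mallik, A. Sharma Suman. *Adaptive Strategies for GR(1) Games.* arXiv:2608.28391, 2026.

[2] K. Chatterjee, F. Horn, C. Löding. *Obliging Games.* CONCUR 2010, LNCS 6269, 284–296.

[3] K. Chatterjee, L. Doyen, H. Gimbert, T. A. Henzinger. *Randomness for Free.* Information and Computation 245 (2015), 3–16.

[4] G. Avni, T. A. Henzinger, K. Mallik, S. Sadhukhan, K. S. Thejaswini. *Decoupled Planning for Multiple Omega-Regular Objectives.* arXiv:2605.13185, 2026.
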